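# Exact pairing yields and a slow resonance in the quantum walk of two-component bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons of two components released from neighbouring lattice sites can bind onsite, an effect known from finite-time simulations. We determine the probability of this binding analytically, taking the infinite-time average in the full Bose-Hubbard model first and the strong-coupling limit second. For three and four particles we locate every repulsive resonance. With equal hoppings, the three known resonances have yields $1/2$, $7/9$ and $\sqrt3/6-25/288$, and we give their dependence on detuning and hopping asymmetry. We prove that four particles with equal hoppings have one more resonance, where the inter-component interaction is twice the intra-component one. It develops only after the time scale of pair motion, and its line is a rectangle of height $23/32$. We also show that a pair next to a cluster of $n\ge3$ bosons of the other component gives up one particle to it with probability tending to one, without any hopping asymmetry.

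---

*Introduction.-* The quantum walk (QW) of a few interacting particles shows directly how bound states form and move. Two strongly repelling bosons stay together if they start on one site and avoid each other if they start on nearest-neighbour (NN) sites [1–3]. Giri, Mondal, Das and Mishra [4] found that a second component changes this. They simulated a $\uparrow\uparrow$ pair placed next to one or two $\downarrow$ particles. Doublons ($\uparrow\downarrow$) appeared when the inter- and intra-component interactions obeyed $U_{\uparrow\downarrow}=U$, and triplons ($\uparrow\downarrow\downarrow$) at $U_{\uparrow\downarrow}=U/2$. They traced these resonances to degeneracies of the atomic limit, observed that hopping asymmetry favours the conversion, and concluded that no inter-component bound state forms for $U_{\uparrow\downarrow}>U$.

Related analytical work rests on effective Hamiltonians. For one component these describe the NN interaction of pairs [5], dimer-monomer states bound by exchange [6], the QW of those states [7], and the motion of larger stacks [8]. Rigorous strong-coupling spectra have recently been obtained for three particles on the square lattice [9]. These works do not give the conversion probabilities of the two-component QW. Moreover, a truncated effective Hamiltonian is controlled only for a limited time, so it cannot by itself decide which products are stable.

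In this paper we compute the conversion probabilities at infinite time, keeping all orders of the strong-coupling expansion. At the resonances of Ref. [4] we prove that the leading effective Hamiltonian gives the correct limit, and we solve it. At $U_{\uparrow\downarrow}=2U$ the order of limits matters, and a new resonance appears.

*Model.-* On the infinite chain we consider

$$H=-\sum_{i,\sigma}J_\sigma(a^\dagger_{i\sigma}a_{i+1,\sigma}+{\rm H.c.})+\frac U2\sum_{i,\sigma}n_{i\sigma}(n_{i\sigma}-1)+U_{\uparrow\downarrow}\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

with $J_\uparrow=1$, $J_\downarrow=\delta\in(0,1]$ and $U_{\uparrow\downarrow}=rU+\Delta$, where $r>0$. The initial state is the normalized vector

$$\psi_0\propto a_{0\uparrow}^{\dagger2}a_{1\downarrow}^{\dagger n}|vac\rangle .$$

The cases $n=1,2$ are those of Ref. [4].

Call a configuration *mixed* if some site holds both components. Let $M$ project onto mixed configurations, and let $p(t)=\langle M\rangle_t$. Denote by $\bar p^{\,\pm}$ the upper and lower limits of $T^{-1}\int_0^Tp\,dt$ as $T\to\infty$. We say that the *yield* is $Y$ if both $\bar p^{\,\pm}\to Y$ as $U\to\infty$ at fixed $r,\Delta,\delta$.

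Write $H=UD+V$, where $V$ contains the hopping and the $\Delta$ term. Let $d$ be the eigenvalue of $D$ on $\psi_0$, let $P$ be its eigenprojector, and put $\epsilon=1/U$. Up to an error $O(\epsilon)$ that is uniform in time, the QW is generated on ${\rm Ran}\,P$ by a convergent series (Lemma 1 of the Supplementary Material),

$$h_\epsilon=\sum_{k\ge0}\epsilon^kh_k,\qquad h_0=PVP,\qquad h_1=PV\frac{1-P}{d-D}VP.\tag{2}$$

In particular, $Y=0$ if ${\rm Ran}\,P$ contains no mixed configuration.

We work at fixed total quasimomentum $K$, attaching the Bloch phase to the centre of mass, and average over $K$ at the end. A *channel* is an ordered list of the contents of the occupied sites, such as $(\uparrow,\uparrow\downarrow)$. A channel with two occupied sites is a half-line, labelled by their distance $g\ge1$.

Lemma 3 shows that the yield can be computed from the leading term of (2) under two conditions:

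1. The state $\psi_0$ is a sum of outgoing waves and finitely many eigenvectors with isolated eigenvalues.
2. The compression of $M$ to each of these eigenspaces is a multiple of the identity.

Most cases below reduce to a path with two uniform tails. Such a path has finitely many eigenvalues, all simple. They lie outside both bands, since a normalizable solution at a band energy vanishes on a tail and hence everywhere. Outgoing waves span the remaining states, by the Kato-Rosenblum theorem [10] and because the Green functions are algebraic.

*Two $\uparrow$ and one $\downarrow$ particles.-* We express the result through a junction of two half-lines $a$ and $b$. They have hoppings $\tau_a,\tau_b$ and end-site potentials $w_a,w_b$. A link $\gamma$ joins their ends, and $b$ has a uniform offset $\Delta$. Define

$$x_\tau(z)=\tfrac12\big(z+\sqrt{z^2-4\tau^2}\big),$$

with the branch $x_\tau\sim z$ at infinity, and

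$$X_a=x_{\tau_a}(z)-w_a,\qquad X_b=x_{\tau_b}(z-\Delta)-w_b,\qquad F=X_aX_b-\gamma^2 .$$

A walker starting at the end of $a$ has mean weight on $b$ equal to

$$\mathcal Y=\frac{\gamma^2}{2\pi}\int_{|E-\Delta|<2\tau_b}\frac{\sqrt{4\tau_b^2-(E-\Delta)^2}}{|F(E+i0)|^2}\,dE+\gamma^2\sum_\nu\frac{X_b'(E_\nu)}{F'(E_\nu)^2},\tag{3}$$

where $E_\nu$ are the real zeros of $F$ outside both bands. Indeed, the resolvent amplitude on site $g$ of $b$ has modulus $|\gamma/F|\,|\tau_b/x_{\tau_b}|^{g-1}$. By Plancherel's theorem, the weight on $b$ averaged with $2\eta e^{-2\eta t}$ is $(\gamma^2/\pi)\int{\rm Im}X_b\,|F|^{-2}dE$ at $z=E+i\eta$. Letting $\eta\to0$ gives (3).

**Theorem 1.** *Let $n=1$. Then $Y=0$ unless $r=1$. For $r=1$, $Y$ is the mean of (3) over $w_b=\pm\delta$, with $\tau_a=\delta$, $\tau_b=1$, $w_a=0$ and $\gamma^2=2$. At $\Delta=0$ one has $Y<1$ for every $\delta$, and*

$$Y=\tfrac12\quad(\delta=1),\qquad Y=1-\tfrac54\delta^2+O(\delta^3)\quad(\delta\to0).\tag{4}$$

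*Proof.* Here $d=1$, while mixed configurations have $D=r$ or $1+2r$. This forces $r=1$.

The channels are then $(\uparrow\uparrow,\downarrow)$, $(\uparrow,\uparrow\downarrow)$, $(\uparrow\downarrow,\uparrow)$ and $(\downarrow,\uparrow\uparrow)$. Under $h_0$ the single particle hops along each of them. Their end sites are joined in this order by links of strengths $\sqrt2,\delta,\sqrt2$. The graph is a tree, so all phases can be gauged away. Its even and odd sectors are the two stated junctions, and $\psi_0$ has weight $1/2$ in each. The two functions $F$ differ by $2\delta X_a\ne0$, so all eigenvalues are simple and Lemma 3 applies.

Now let $\Delta=0$. The map $E\to-E$ interchanges the sectors, so they contribute equally. For $E>2$ the product $X_aX_b$ increases from $(1+\sqrt{1-\delta^2})(1-w_b)$, which is below $2$ only for $w_b=\delta$. Each sector therefore has exactly one bound state. This state overlaps the initial site, so $Y<1$.

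For $\delta=1$ and $w_b=-1$ we have $F=(x+2)(x-1)$ with $x=x_1(z)$. The integral in (3) is

$$\frac2\pi\int_0^\pi\frac{1+\cos k}{5+4\cos k}\,dk=\frac13 .$$

The zero $x=-2$ has $X_b'=4/3$ and $F'=-4$, and it adds $1/6$.

For small $\delta$ we count the weight left on $a$. On the band of $a$ we have $|X_b/F|^2=\frac14+O(\delta)$, so the weight that escapes along $a$ is

$$\frac1{2\pi}\int\sqrt{4\delta^2-E^2}\,|X_b/F|^2\,dE=\frac{\delta^2}4+O(\delta^3).$$

For $w_b=\delta$ the bound state has $x_1=1+\delta+O(\delta^2)$ and $F'=1/\delta+O(1)$. It leaves $X_a'X_b^2/F'^2=\delta^2+O(\delta^3)$ on $a$. ∎

This identifies the role of the hopping asymmetry. The $\uparrow\uparrow$ pair survives if the $\downarrow$ particle escapes, or if the three particles are trapped in an exchange-bound state of the kind found in Ref. [6]. Both probabilities are of order $\delta^2$. The dissociation seen in Ref. [4] thus becomes complete only as $\delta\to0$.

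*Two $\uparrow$ and two $\downarrow$ particles.-* With four particles there are three resonances, each with its own line shape. Define

$$G(z)=\Big[2\Delta-z+\sqrt{z^2-4}+\sqrt{z^2-4\delta^2}\Big]^{-1}.\tag{5}$$

**Theorem 2.** *Let $n=2$. Then $Y=0$ unless $r\in\{\frac12,1,2\}$.*

*(a) For $r=\frac12$, triplons form with yield $Y=1-\sum_\nu Z_\nu^2$, where $Z_\nu$ are the residues of $G$ at its poles. At $\Delta=0$,*

$$Y=1-\frac29\Big(\frac{1+\delta^2}{\sqrt{1-\delta^2+\delta^4}}-1\Big)^2 .\tag{6}$$

*(b) For $r=1$, $Y=0$ if $\Delta\ne0$. At $\Delta=0$ two doublons form with yield $Y=\frac12\int_{-\pi}^{\pi}\mathcal Y\,dK/2\pi$, where*

$$\tau_a=2|1+\delta^2e^{iK}|,\quad\tau_b=4\delta\cos\tfrac K2,\quad w_a=-4(1+\delta^2),\quad w_b=-6(1+\delta^2),\quad\gamma^2=32\delta^2 .$$

*For $\delta=1$ this gives $Y=\sqrt3/6-25/288$.*

*(c) For $r=2$ and $\delta=1$, the product is one doublon and two single particles. One has $Y=0$ for $|\Delta|>4$, whereas*

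$$\lim_{U\to\infty}\int_{-4}^{4}\Big|\bar p^{\,\pm}-\frac{23}{32}\Big|\,d\Delta=0.\tag{7}$$

*Nevertheless, $\sup_{0\le t\le sU}p(t)\to0$ for every fixed $s$ and $\Delta$.*

*Proof.* Now $d=2$, and mixed configurations have $D=r$, $2r$, $1+2r$ or $2+4r$. This gives the three ratios.

(a) Under $h_0$ the initial configuration has two links. One, of strength $\sqrt2$, leads to the channel $(\uparrow,\uparrow\downarrow\downarrow)$, which has hopping $1$. The other, of strength $\sqrt2\delta$, leads to $(\uparrow\uparrow\downarrow,\downarrow)$, which has hopping $\delta$. Measuring energy from $2\Delta$, the Green function of the initial site is $[z+2\Delta-2/x_1-2\delta^2/x_\delta]^{-1}$, which equals (5).

The rest of ${\rm Ran}\,P$ consists of the mirror image of this path and of separated pairs at $z=-2\Delta$. The latter energy is not a pole, because the self-energy does not vanish outside the bands. A bound state and its mirror image have disjoint supports, so $M$ compresses to $1-Z_\nu$ on their span. Lemma 3 gives

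$$Y=\Big(1-\sum Z_\nu\Big)+\sum Z_\nu(1-Z_\nu)=1-\sum Z_\nu^2 .$$

At $\Delta=0$ put $\alpha=\sqrt{z^2-4}$, $\alpha'=\sqrt{z^2-4\delta^2}$ and $S=\sqrt{1-\delta^2+\delta^4}$. By monotonicity, $\alpha+\alpha'=z$ has one pair of roots $\pm z$. Squaring gives

$$3z^4-8(1+\delta^2)z^2-16(1-\delta^2)^2=0,$$

so $z^2=\frac43(1+\delta^2+2S)$ and $\alpha\alpha'=\frac43(1+\delta^2-S)$. Each residue is $\alpha\alpha'/(z^2-\alpha\alpha')=(1+\delta^2-S)/(3S)$, which proves (6).

(b) The channels are $(\uparrow\uparrow,\downarrow\downarrow)$, its mirror image, and $(\uparrow\downarrow,\uparrow\downarrow)$. Here $h_0=2\Delta M$, so Lemma 3 gives $Y=0$ for $\Delta\neq0$.

For $\Delta=0$ the leading term is $h_1$. Its intermediate states have $d-D=1$ if a pair is broken and $d-D=-1$ if a site holds three particles. The pairs $\uparrow\uparrow$, $\downarrow\downarrow$ and $\uparrow\downarrow$ therefore hop with amplitudes $2$, $2\delta^2$ and $2\delta$, which gives $\tau_a$ and $\tau_b$. All channels have the same self-energy $4(1+\delta^2)$.

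At $g=1$ the inward virtual hops are modified. For $(\uparrow\uparrow,\downarrow\downarrow)$ and any $r\ne\frac12$, the resulting shift is

$$w_a=2(1+\delta^2)\Big(\frac1{1-2r}-1\Big).\tag{8}$$

For two doublons the inward hops contribute $-4(1+\delta^2)$ in place of $2(1+\delta^2)$, which gives $w_b$. Swapping an $\uparrow$ with a $\downarrow$, in either order, links each unmixed end site to the doublon end site with total amplitude $-4\delta$.

The even combination of the unmixed channels therefore forms the stated junction and carries half of $\psi_0$. The odd combination decouples. Its bound state has $X_a=0$, where $F\ne0$, and $\tau_b\le\tau_a$. All eigenvalues are thus simple and isolated, and Lemma 3 applies.

For $\delta=1$ put $c=\cos(K/2)$. Then $F=(x+4)(x+16)$ with $x=x_{4c}$. Orthogonality of the Chebyshev polynomials gives

$$\frac2\pi\int_0^\pi\frac{\sin^2k\,dk}{|1+ue^{ik}|^2\,|1+u'e^{ik}|^2}=\frac1{1-uu'} .$$

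With $u=c$ and $u'=c/4$, Eq. (3) becomes

$$\mathcal Y=\frac{c^2}{2(4-c^2)}+\frac29\Big(2-\frac{17c^2}{16}\Big).$$

The averages of $c^2$ and $(4-c^2)^{-1}$ over $K$ are $1/2$ and $1/\sqrt{12}$, and the stated value follows.

(c) This part is proved in Section III of the Supplementary Material. ∎

Equation (6) equals $7/9$ at $\delta=1$ and about $0.999$ at $\delta=0.2$. The second value is consistent with the saturation $\sum_i\langle n_{i\uparrow}n_{i\downarrow}\rangle\approx2$ reported at $U=10$ in Ref. [4].

The resonance at $r=2$ has a different origin. The NN interaction (8) binds the two pairs into a molecule, which carries a fraction $23/32$ of the initial state. For $|\Delta|<4$ the molecule lies inside the continuum of one doublon and two single particles. It decays into this continuum, while the unbound pairs move apart before they can react. The yield is thus the weight of the molecule, whatever its decay rate, and this is why the line is flat.

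A golden-rule estimate, which the proof does not use, suggests a lifetime of order $U^2$. The matrix element is also small, because two decay paths nearly cancel [Eq. (S5)]. This would explain why Ref. [4] reported no conversion at $U_{\uparrow\downarrow}=2U=20$ and $t=10$.

*Two $\uparrow$ and $n$ $\downarrow$ particles.-* A larger $\downarrow$ cluster removes the competing processes, so hopping asymmetry is no longer needed.

**Theorem 3.** *Let $n\ge3$ and $r=1/n$. For every $\delta$, the cluster $\uparrow\downarrow^n$ forms with the Lorentzian yield*

$$Y=\frac4{4+n^2\Delta^2}.\tag{9}$$

*At $\Delta=0$, with $\mathcal J_0$ the Bessel function,*

$$\lim_{U\to\infty}\ \sup_{t\ge0}\big|p(t)-1+\mathcal J_0(2t)^2\big|=0.\tag{10}$$

*Proof.* Here $d=1+\binom n2$. Splitting the $\downarrow$ cluster lowers its contribution to $D$ by at least $n-1$. The terms involving $\uparrow$ then total at most $1+2(n-1)/n<n$, so $D<d$. Hence ${\rm Ran}\,P$ contains only $(\uparrow\uparrow,\downarrow^n)$, $(\uparrow,\uparrow\downarrow^n)$ and their mirror images.

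The initial site is linked with strength $\sqrt2$ to a single half-line with hopping $1$, a standard decay model [11]. Its Green function is $[n\Delta+\sqrt{z^2-4}]^{-1}$. For $\Delta\ne0$ this has one pole, with $Z^2=n^2\Delta^2/(4+n^2\Delta^2)$. The argument of Theorem 2(a) gives $Y=1-Z^2$.

For $\Delta=0$ there is no pole, and the survival amplitude under $h_0$ is $\mathcal J_0(2t)$. The state $\psi_0$ is then an outgoing wave in the mixed channel. By (S2), for every $\theta>0$ there is a $t_0$ such that $p(t)>1-\theta$ for all $t\ge t_0$ and all large $U$. On $[0,t_0]$, Eq. (10) follows from $\|h_\epsilon-h_0\|\to0$. ∎

*Conclusions.-* We have obtained the infinite-time yields and line shapes of the pairing resonances observed in Ref. [4]. We have also found a further resonance at $U_{\uparrow\downarrow}=2U$, and a family at $U_{\uparrow\downarrow}=U/n$ whose yield reaches one with equal hoppings. The probability $p(t)$ can be measured by site- and component-resolved imaging of a mixture in an optical lattice.

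All yields are limits as $U\to\infty$, and we have not bounded the rate of convergence. The rectangular line is proved for $\delta=1$ and in the integrated sense (7), which allows exceptional detunings of vanishing total length. Extending it to unequal hoppings would require the scattering theory of a three-body continuum that is no longer free.

---

## Supplementary material

Sections I and II justify the exchange of the long-time and strong-coupling limits. Section III treats $U_{\uparrow\downarrow}=2U$. Throughout, $o(1)$ refers to $\epsilon\to0$. Statements about upper and lower time averages at almost every $K$ pass to the full QW by Fatou's lemma and dominated convergence.

### I. Effective Hamiltonian to all orders

We use the direct-rotation form of the Schrieffer-Wolff transformation [12].

**Lemma 1.** *For small $\epsilon$ there is a series (2) such that*

$$\sup_t\big\|e^{-iHt}\psi_0-e^{-iUdt}e^{-ih_\epsilon t}\psi_0\big\|=O(\epsilon).\tag{S1}$$

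*Each $h_k$ is self-adjoint and is a finite sum of products of $k+1$ factors $V$ with functions of $D$. For bounded $\Delta$, the norms of $h_k$ and $\partial_\Delta h_k$ are at most $C^{k+1}$.*

*Proof.* At fixed particle number, $V$ is bounded and $D$ has finitely many eigenvalues. The Riesz projector $P_\epsilon$ of $D+\epsilon V$ around $d$ is therefore a geometrically convergent series of such products. The same holds for the isometry $W=P_\epsilon P(PP_\epsilon P)^{-1/2}$ from ${\rm Ran}\,P$ onto ${\rm Ran}\,P_\epsilon$.

Put $h_\epsilon=W^\dagger(H-Ud)W$. The expansion $W=P+\epsilon\frac{1-P}{d-D}VP+O(\epsilon^2)$ gives (2). The identity $e^{-iHt}W=We^{-i(Ud+h_\epsilon)t}$ then gives (S1). ∎

### II. Stability at infinite time

Consider a channel with gaps $g=(g_1,\dots,g_l)$ between its occupied sites. If every gap exceeds $2k+2$, then $k+1$ hops cannot bring different clusters together. A cluster cannot end up split either, because splitting strictly lowers $D$.

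On such configurations $h_k$ therefore preserves the channel and acts as a convolution in $g$. Its symbol is a real trigonometric polynomial of degree at most $k+1$ in each variable, bounded by $\|h_k\|$. Summing over $k$ gives a dispersion $\omega_\epsilon(q)$ that converges to $\omega_0(q)$ with all derivatives.

Let $\iota$ restrict a function on $\mathbb Z^l$ to positive gaps and place it in the channel. Call a momentum amplitude $f$ *admissible* if it is smooth and has compact support in the region where all $\partial_j\omega_0>0$. The next lemma is Cook's argument [10], made uniform in $\epsilon$.

**Lemma 2.** *For admissible $f$ and small $\epsilon\ge0$ there is a vector $\Omega_\epsilon f$ with*

$$\big\|e^{-ih_\epsilon t}\Omega_\epsilon f-\iota e^{-i\omega_\epsilon t}f\big\|\le C_f/t\qquad(t\ge1),\tag{S2}$$

*where $C_f$ does not depend on $\epsilon$. Its spectral measure is the image of $|f|^2dq$ under $\omega_\epsilon$, and $\Omega_\epsilon f\to\Omega_0f$.*

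*Proof.* For some $v>0$ and all small $\epsilon$, we have $\partial_j\omega_\epsilon\ge2v$ on the support of $f$. Repeated integration by parts shows that the part of $e^{-i\omega_\epsilon t}f$ with $\min g_j\le vt$ has norm $O(t^{-2})$, uniformly in $\epsilon$.

On the remaining part, only orders with $2k+2>vt$ contribute to $h_\epsilon\iota-\iota\omega_\epsilon$. Their sum is exponentially small in $t$. Hence the time derivative of $e^{ih_\epsilon t}\iota e^{-i\omega_\epsilon t}f$ is $O(t^{-2})$, and its limit $\Omega_\epsilon f$ obeys (S2).

Since $\iota$ discards a vanishing part of the packet, $\langle\Omega_\epsilon f|e^{-ih_\epsilon s}\Omega_\epsilon f\rangle=\langle f|e^{-i\omega_\epsilon s}f\rangle$. Convergence to $\Omega_0f$ follows from (S2) by letting $\epsilon\to0$ and then $t\to\infty$. ∎

An *outgoing wave* is a norm limit of vectors $\Omega_0f$ in one channel.

**Lemma 3.** *Suppose that $\psi_0$ is a sum of outgoing waves and finitely many eigenvectors $\varphi_\nu$ of $h_0$ with distinct isolated eigenvalues. Suppose that their eigenprojectors satisfy $\Pi_\nu M\Pi_\nu=\mu_\nu\Pi_\nu$. Then the upper and lower time averages of $\langle M\rangle$ under $h_\epsilon$ converge to its time average under $h_0$. This average equals $\sum_\nu\mu_\nu\|\varphi_\nu\|^2$ plus the outgoing weight in mixed channels.*

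*Proof.* A change of the initial state affects $\langle M\rangle_t$ by at most a constant times its norm, uniformly in $t$. We may therefore take admissible amplitudes and replace $\Omega_0f$ by $\Omega_\epsilon f$. We may also replace $\varphi_\nu$ by $\Pi_\nu^\epsilon\varphi_\nu$, where the Riesz projectors $\Pi_\nu^\epsilon$ of $h_\epsilon$ converge to $\Pi_\nu$ in norm. Three kinds of terms remain.

- By (S2), $M$ acts on an outgoing term as $0$ or $1$ when $t\to\infty$. Every matrix element involving such a term tends to this factor times a conserved overlap. The overlap converges to its value at $\epsilon=0$, which is zero for distinct terms.
- A bound term stays in ${\rm Ran}\,\Pi_\nu^\epsilon$. Its diagonal element is $\mu_\nu\|\varphi_\nu\|^2+o(1)$ at all times.
- For $\nu\ne\nu'$ the spectra on the two ranges are disjoint, so Sylvester's equation $[h_\epsilon,X]=\Pi_\nu^\epsilon M\Pi_{\nu'}^\epsilon$ has a bounded solution. The cross term is the derivative of a bounded function and averages to zero. ∎

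If $h_0=0$, Lemmas 2 and 3 apply to $h_\epsilon/\epsilon$, with $h_1$ as the leading term.

### III. Two $\uparrow$ and two $\downarrow$ particles at $U_{\uparrow\downarrow}=2U$

#### A. The molecule and the continuum

Let $\delta=1$, $r=2$, $|K|<\pi$ and $c=\cos(K/2)$. Exchange of the two components commutes with $H$ and $M$, so we work in either of its two sectors.

We have $P=P_1+P_2$. Here $P_1$ describes the two pairs at distance $g$, with states $|g\rangle$ and $\psi_0=|1\rangle$. The projector $P_2=MP$ describes a doublon and two single particles on three different sites. No single hop connects the two. With $\lambda=-\Delta$,

$$h:=h_\epsilon-\Delta=\begin{pmatrix}\lambda+\epsilon A_\epsilon&\epsilon B_\epsilon^\dagger\\ \epsilon B_\epsilon&L_\epsilon\end{pmatrix}.\tag{S3}$$

The blocks $A_\epsilon,B_\epsilon,L_\epsilon$ differ by $O(\epsilon)$ from limits $A,B,L$ that do not depend on $\lambda$. Since $P_2h_kP_1$ has rank at most $2k+2$, $B_\epsilon\to B$ also in Hilbert-Schmidt (HS) norm. Since $h_1$ does not depend on $\Delta$, we have $\partial_\lambda h=P_1+O(\epsilon^2)$.

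*The pairs.* By (8), $A-8$ is a half-line with hopping $+4c$ and end potential $-16/3$. It has one bound state, the molecule

$$m=\sqrt{1-u^2}\sum_{g\ge1}u^{g-1}|g\rangle,\qquad u=-\tfrac34c.\tag{S4}$$

Its eigenvalue $e_m$ under $A$ is isolated, and outgoing waves span its orthogonal complement. The weight $|\langle m|\psi_0\rangle|^2=1-\frac9{16}c^2$ averages over $K$ to $23/32$.

*The coupling.* Two hops from $P_1$ reach only one state $\chi$ of $P_2$, in which $\uparrow$, $\uparrow\downarrow$, $\downarrow$ occupy consecutive sites. Every path has Bose factor $2$.

From $g=1$, the two orders of hopping have denominators $1$ and $-3$, and the centre of mass moves by $\pm\frac12$. The amplitude is $2(1-\frac13)\,2c$. From $g=2$, both denominators are $1$ and the amplitude is $4$. Thus

$$B=|\chi\rangle\langle\beta|,\qquad\beta=\tfrac83c\,|1\rangle+4\,|2\rangle,\qquad\langle\beta|m\rangle=-\tfrac c3\sqrt{1-u^2}\neq0.\tag{S5}$$

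*The continuum.* Under $L$ a single particle changes places with an empty site or with the doublon, in both cases with amplitude $-1$. The two single particles cannot pass each other. The position of the doublon minus the number of single particles to its left is conserved, and at fixed $K$ we may set it to zero.

Hence $L$ describes two free fermions at positions $j_1<j_2$, as in the Hubbard model with infinite repulsion [13]. Their energy is $-2\cos k_1-2\cos k_2$, so $L$ has spectrum $[-4,4]$ and no eigenvalues. For $|\lambda|>4$, Lemma 3 gives $Y=0$.

The doublon lies to the left of, between, or to the right of the single particles according as $j_1\ge1$, or $j_1\le0$ and $j_2\ge2$, or $j_2\le1$. Let $v_i=2\sin k_i$. A free wave packet with $0<v_1<v_2$, with $v_1<0<v_2$, or with $v_1<v_2<0$ is an outgoing wave in the corresponding channel. Such packets span the whole two-fermion space. The state $\chi$ has $(j_1,j_2)=(0,2)$, so its momentum amplitude is proportional to $e^{-2ik_2}-e^{-2ik_1}$.

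#### B. Unbound pairs escape

We first show that, for a unit vector $\varphi\in{\rm Ran}\,P_1$ and uniformly for bounded $s$,

$$e^{-i(h-\lambda)s/\epsilon}\varphi\to\varphi(s):=e^{-iAs}\varphi .\tag{S6}$$

Since $L$ has no eigenvalues, $L-\lambda$ has dense range. Given $\theta>0$, choose $\xi$ with $\|(L-\lambda)\xi+\chi\|\le\theta$. By (S3), the function

$$\Phi(s)=\varphi(s)+\epsilon\langle\beta|\varphi(s)\rangle\,\xi$$

solves $i\partial_s\Phi=\epsilon^{-1}(h-\lambda)\Phi$ up to an error of norm at most $\|\beta\|\theta+O(\epsilon)$. Duhamel's formula gives (S6), and with it the last assertion of Theorem 2(c).

The zeroth-order part of $h-\lambda$ annihilates ${\rm Ran}\,P_1$. The proof of Lemma 2 therefore applies to $(h-\lambda)/\epsilon$ in the pair channel, with (S6) supplying the convergence at fixed $s$. Up to $o(1)$, the part of $\psi_0$ orthogonal to $m$ thus lies in ${\rm Ran}\,P_1$ as $t\to\infty$.

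#### C. The molecule does not break into pairs

By (S6) and Lévy's continuity theorem, the spectral measure of $(h-\lambda)/\epsilon$ in the state $m$ concentrates at $e_m$. Hence, uniformly in $t$, the vector $e^{-iht}m$ is within $o(1)$ of a vector $\phi=(\phi_1,\phi_2)$ with $\|\phi\|\le1$ and

$$\|(h-\lambda-\epsilon e_m)\phi\|=o(\epsilon).$$

The second row of (S3) gives $\|(L-\lambda)\phi_2\|=O(\epsilon)$. Pairing with $\xi$ gives $|\langle\chi|\phi_2\rangle|\le\theta+O(\epsilon)\|\xi\|$. Since $\theta$ is arbitrary, $B_\epsilon^\dagger\phi_2=o(1)$. The first row then gives $(A-e_m)\phi_1=o(1)$. As $e_m$ is simple and isolated,

$$\sup_t\big\|P_1e^{-iht}m-a(t)\,m\big\|=o(1),\qquad a(t):=\langle m|e^{-iht}m\rangle.\tag{S7}$$

#### D. The molecule decays

Let $Q(\lambda)$ be the infinite-time average of $|a(t)|^2$. By Wiener's theorem it exists and equals the sum of the squared atoms of the spectral measure $\mu$ of $m$. For every $\eta>0$ it is at most the Abel mean

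$$[\,|a|^2]_\eta:=2\eta\int_0^\infty e^{-2\eta t}|a(t)|^2dt=\iint\frac{4\eta^2\,d\mu(E)\,d\mu(E')}{4\eta^2+(E-E')^2}.$$

We show that $\int_{-4}^4Q\,d\lambda\to0$. Averaging over a parameter in this way follows the idea of spectral averaging [14].

*A lower bound on the density of final states.* Fix $\lambda_0\in(-4,4)\setminus\{0\}$ and write $\lambda_0=-4\cos k$ with $0<k<\pi$. At $(k_1,k_2)=(-k,k)$ the amplitude of $\chi$ is nonzero, the energy gradient is nonzero, and $v_1<0<v_2$.

Cut the amplitude of $\chi$ off smoothly to make it admissible in each channel. This can be done with a change of norm at most $\theta$, leaving the amplitude unchanged in a fixed small box around $(-k,k)$. Lemma 2 holds equally for the compression $L_\epsilon$. It gives vectors $\chi_\epsilon$ with $\limsup\|\chi_\epsilon-\chi\|\le\theta$.

The dispersions converge in $C^1$. The box alone therefore gives the spectral measure of $\chi_\epsilon$ a density of at least some $\rho>0$ on an open interval $I_0\ni\lambda_0$. Both $\rho$ and $I_0$ depend only on $\lambda_0$. For small $\epsilon$ and $\eta$,

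$$\|(z-L_\epsilon)^{-1}\chi_\epsilon\|^2\ge\rho/\eta,\qquad z=E+i\eta,\quad E\in I_0.\tag{S8}$$

Write $B_\epsilon=|\chi_\epsilon\rangle\langle\beta|+N$. Then $\limsup\|N\|_{\rm HS}\le\theta\|\beta\|$.

*Freezing the blocks.* Let $I\subset I_0$ be a closed interval of length $\ell$, and set $\eta=\sqrt\ell\,\epsilon^2$. Define $\tilde h(\lambda)$ by (S3), with $A_\epsilon,B_\epsilon,L_\epsilon$ evaluated at the midpoint of $I$. We construct $\chi_\epsilon$ and $N$ for these frozen blocks. For $\lambda\in I$ we have $\|h-\tilde h\|\le C\epsilon^2\ell$. Replacing $h$ by $\tilde h$ thus changes Abel means by $O(\epsilon^2\ell/\eta)=O(\sqrt\ell)$.

Let $R=(R_1,R_2)=(z-\tilde h)^{-1}m$. Plancherel's theorem gives

$$\big[\,|\langle\beta|e^{-i\tilde ht}m\rangle|^2\big]_\eta=\frac\eta\pi\int|\langle\beta|R_1\rangle|^2dE,\qquad\frac\eta\pi\int\|R\|^2dE=1.\tag{S9}$$

Energies outside $I_0$ contribute $o(1)$ to these integrals, because $\|(\tilde h-\lambda)m\|=O(\epsilon)$.

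*Averaging over the detuning.* Eliminating $R_2$ gives

$$R_1=(z-\lambda-\Lambda)^{-1}m,\qquad\Lambda=\epsilon A_\epsilon+\epsilon^2B_\epsilon^\dagger(z-L_\epsilon)^{-1}B_\epsilon .$$

The operator $\Lambda$ does not depend on $\lambda$, and ${\rm Im}\,\Lambda\le0$. Hence $R_1=-i\int_0^\infty e^{i(z-\lambda)t}e^{-i\Lambda t}m\,dt$, where $e^{-i\Lambda t}$ is a contraction. Plancherel's theorem in $\lambda$ yields

$$\frac\eta\pi\int_{\mathbb R}\|R_1\|^2d\lambda\le1\qquad\text{for every }E.\tag{S10}$$

The second row reads $R_2=\epsilon(z-L_\epsilon)^{-1}B_\epsilon R_1$. Together with (S8) it implies, for $E\in I_0$,

$$\rho\,|\langle\beta|R_1\rangle|^2\le2\sqrt\ell\,\|R_2\|^2+2\eta\,\|(z-L_\epsilon)^{-1}N\|_{\rm HS}^2\,\|R_1\|^2 .$$

Integrate over $I_0\times I$ with the measure $(\eta/\pi)\,dE\,d\lambda$. By (S9), the first term contributes at most $2\ell^{3/2}$. By (S10) and the identity $\eta\int\|(z-L_\epsilon)^{-1}N\|_{\rm HS}^2\,dE=\pi\|N\|_{\rm HS}^2$, the second contributes at most $2\pi\|N\|^2_{\rm HS}$.

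By (S7), $\langle\beta|e^{-iht}m\rangle=\langle\beta|m\rangle a(t)+o(1)$ uniformly in $t$. By (S5), $\langle\beta|m\rangle\ne0$. Letting $\epsilon\to0$ and then $\theta\to0$, we obtain

$$\limsup_{\epsilon\to0}\int_IQ\,d\lambda\le C\ell^{3/2},$$

where $C$ depends only on $K$ and $\lambda_0$.

Any compact subinterval of $I_0$ is covered by $O(1/\ell)$ such intervals. Letting $\ell\to0$ shows that the integral of $Q$ over it tends to zero. Since $\lambda_0$ was arbitrary and $Q\le1$, we conclude that $\int_{-4}^4Q\,d\lambda\to0$.

Finally, Sections B and C show that at fixed $K$ the upper and lower time averages of $\|P_2e^{-iht}\psi_0\|^2$ both equal

$$\big(1-\tfrac9{16}c^2\big)\big(1-Q(\lambda)\big)+o(1).$$

Integrating over $\lambda$ and $K$ proves (7) and completes the proof of Theorem 2. ∎
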